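\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\BN}{{\mathbb N}}\newcommand{\BC}{{\mathbb C}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\al}{\alpha}\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\pr}{\textup{pr}}\newcommand{\tr}{\textup{tr}}
\newcommand{\HS}{\textup{HS}}
\newcommand{\PI}{\mathbf{\Pi}^1_2}\newcommand{\SI}{\mathbf{\Sigma}^1_2}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1\end{smallmatrix}\right]}
\newcommand{\ands}{\quad\mbox{and}\quad}

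\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The coincidence of equivalence after extension and Schur coupling is a complete $\PI$ property of pairs of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equivalence after extension and Schur coupling coincide for Hilbert space operators, but not on every pair of Banach spaces. This leaves the problem of characterizing the pairs of spaces on which they do coincide. We prove that the class of separable pairs with this property is $\PI$-complete, so that it has no characterization of simpler logical form than its definition. We also construct a pair of spaces on which no Borel condition decides whether two operators that are equivalent after extension are Schur coupled. Finally, we prove that on $c_0$ and on $\ell^p$, $1\le p<\infty$, $p\neq2$, equivalence after extension is a complete analytic equivalence relation. Hence the classification of Hilbert space operators up to these relations has no Borel counterpart on these spaces.
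\end{abstract}

\section{Introduction}

Bart and Tsekanovskii \cite{BT92b,BT94} asked whether three relations between Banach space operators, which grew out of the coupling method for integral equations \cite{BGK84}, are the same. The answer is now known to depend on the underlying spaces, and our subject is the problem of describing the spaces for which it is positive. All Banach spaces are complex, operators are bounded and linear, and subspaces are closed. Two operators $U$ and $V$, possibly acting between different spaces, are {\em equivalent}, written $U\sim V$, if $U=EVF$ with $E$ and $F$ invertible.

We begin by recalling the three relations.

\begin{definition}\label{D:rel}
Banach space operators $U$ on $\cX$ and $V$ on $\cY$ are said to be
\begin{itemize}
\item[(SC)] {\em Schur coupled} if $U=A-BD^{-1}C$ and $V=D-CA^{-1}B$ for some operator $\sbm{A&B\\C&D}$ on $\cX\oplus\cY$ whose entries $A$ and $D$ are invertible;
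\item[(EAE)] {\em equivalent after extension} if $U\oplus I_{\cX_0}\sim V\oplus I_{\cY_0}$ for some Banach spaces $\cX_0$ and $\cY_0$;
\item[(MC)] {\em matricially coupled} if there are mutually inverse operators on $\cX\oplus\cY$ of the form $\sbm{U&U_{12}\\U_{21}&U_{22}}$ and $\sbm{V_{11}&V_{12}\\V_{21}&V}$.
\end{itemize}
We call $(\cX,\cY)$ a {\em coincidence pair} if the three relations agree for all $U$ on $\cX$ and all $V$ on $\cY$.
\end{definition}

One always has (SC) $\Rightarrow$ (EAE) $\Leftrightarrow$ (MC), by \cite{BGK84,BT92a,BT92b}. Ter Horst and Ran \cite{HR13} showed that any two separable Hilbert spaces form a coincidence pair. Timotin \cite{T14} removed the separability assumption, and suggested that in general the answer should depend on geometric properties of the spaces. After a further positive result for inessential operators \cite{HMRRW18}, Ter Horst, Messerschmidt, Ran and Roelands \cite{HMRR19} found the first counterexamples, which are Fredholm operators on essentially incomparable spaces such as $\ell^p$ and $\ell^q$; see also \cite{HMR20}. For Fredholm operators there is a criterion in terms of the spaces. Indeed, Ter Horst and Laustsen \cite{HL24} proved that as soon as $(\cX,\cY)$ carries one Schur coupled pair of Fredholm operators of index $k$, the relations agree for all Fredholm operators of that index. For arbitrary operators these papers leave the description of the coincidence pairs open.

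We show that, in a precise sense, the definition is the simplest description there is. It has the form ``for all operators satisfying certain identities there exist operators satisfying certain other identities''. For separable spaces, a condition of this form defines a set in the projective class $\PI$; the terminology is reviewed in Section \ref{S:review}. Our main result is the following.

\begin{theorem}\label{T:main}
The class of coincidence pairs of separable Banach spaces is $\PI$-complete. In fact, there is a separable Banach space $\cY$ for which the class of separable spaces $\cX$ such that $(\cX,\cY)$ is a coincidence pair is $\PI$-complete.
\end{theorem}

In particular, the class is not $\SI$. Thus it cannot be described by countably many analytic or coanalytic conditions, such as type and cotype, reflexivity, separability of the dual, isomorphism, complemented embeddability, or the existence of Schur coupled Fredholm operators of a given index. Nor can it be described by the existence of decompositions or auxiliary separable spaces satisfying such conditions. The theorem concerns pairs of spaces; it makes no claim about the diagonal case $\cX=\cY$.

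Theorem \ref{T:main} is proved in Section \ref{S:main} from two other results. The first is a sufficient condition for Schur coupling on arbitrary Banach spaces, proved in Section \ref{S:suff}. Note that if $\cZ$ is isomorphic to $c_0(\cZ)$, then the operators that factor through $\cZ$ form an ideal.

\begin{theorem}\label{T:suff}
Let $U$ on $\cX$ and $V$ on $\cY$ be equivalent after extension, and let $\cZ$ be a Banach space isomorphic to $c_0(\cZ)$. Assume that $I_\cZ$ factors through $U$ and through $V$, and that $U$ is invertible modulo the operators that factor through $\cZ$. Then $U$ and $V$ are Schur coupled.
\end{theorem}

The second result, proved in Section \ref{S:real}, provides spaces on which the obstruction to Schur coupling can be prescribed. Its last item concerns all operators on these spaces, and it is there that Theorem \ref{T:suff} is essential.

\begin{theorem}\label{T:real}
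There is a separable Banach space $\cY$ with the following property. For each analytic subset $\Lambda$ of the Cantor space $2^\BN$ there are a separable Banach space $\cX$ and strongly continuous families of right invertible operators $U_w$ on $\cX$ and $V_w$ on $\cY$, $w\in2^\BN$, such that
\begin{itemize}
\item[(i)] $U_w$ and $V_w$ are equivalent after extension for every $w$;
\item[(ii)] $U_w$ and $V_w$ are Schur coupled if and only if $w\in\Lambda$;
\item[(iii)] if $\Lambda=2^\BN$, then $(\cX,\cY)$ is a coincidence pair.
\end{itemize}
\end{theorem}

The Hilbert space theory also classifies operators up to these relations. For operators with closed range the dimensions of $\ker U$ and $\ker U^*$ are complete invariants \cite[Theorem 1.3]{HR13}. In general one compares, in addition, the dimensions of the spectral subspaces of $|U|$ and $|V|$ for intervals near $0$; see \cite[Theorem 5.4]{T14}. Rational intervals suffice, so on a separable Hilbert space equivalence after extension is a Borel relation. For Banach spaces, a classification of generalized invertible operators is given in \cite{BT92a}, and necessary conditions for compact operators in \cite{HMR15}. Our last theorem rules out a Borel criterion already on the classical sequence spaces. Its proof, in Section \ref{S:lp}, is independent of Sections \ref{S:suff} and \ref{S:real}.

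\begin{theorem}\label{T:lp}
Let $\cX$ be a separable Banach space with a complemented subspace isomorphic to $c_0$ or to $\ell^p$, where $1\le p<\infty$ and $p\ne2$. For each analytic equivalence relation $\approx$ on $2^\BN$ there is a strongly continuous family of operators $U_a$ on $\cX$, $a\in2^\BN$, for which the following statements are equivalent:
\begin{itemize}
\item[(i)] $a\approx b$;
\item[(ii)] $U_a\sim U_b$;
\item[(iii)] $U_a$ and $U_b$ are Schur coupled;
\item[(iv)] $U_a$ and $U_b$ are equivalent after extension.
\end{itemize}
\end{theorem}

Thus equivalence after extension on such a space is a complete analytic equivalence relation. By \cite{FLR09}, it is exactly as complicated as isomorphism between arbitrary separable Banach spaces.

\section{Review of known results}\label{S:review}

We collect here what is needed about the operator relations, about direct sums, and about analytic sets. Explicit constructions for the first theorem can be found in \cite[Section 2 and Corollary 4.2]{HR13}.

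\begin{theorem}\label{T:known}
For operators $U$ on $\cX$ and $V$ on $\cY$ one has \textup{(SC)} $\Rightarrow$ \textup{(EAE)} $\Leftrightarrow$ \textup{(MC)}. Moreover, \textup{(EAE)} is an equivalence relation, and it holds if and only if $U\oplus I_\cY\sim V\oplus I_\cX$.
\end{theorem}

Multiplying the two matrices in (MC) gives
\begin{gather}
V_{11}U=I-V_{12}U_{21},\quad UV_{11}=I-U_{12}V_{21},\quad U_{22}V=I-U_{21}V_{12},\label{MC1}\\
VU_{21}=-V_{21}U,\quad UV_{12}=-U_{12}V.\label{MC2}
\end{gather}
The next lemma is a variant of \cite[Proposition 5]{BGKR05}.

\begin{lemma}\label{L:core}
Let $U$ on $\cX$, $V$ on $\cY$ and $W$ on $\cZ$ satisfy $U\sim W\oplus I_{\cX_1}$ and $V\sim W\oplus I_{\cY_1}$ for some spaces $\cX_1$ and $\cY_1$. Then $U$ and $V$ are Schur coupled.
\end{lemma}

\begin{proof}[\bf Proof.]
The choice $A=I$, $D=I$, $B=I_\cZ\oplus0$, $C=(I_\cZ-W)\oplus0$ couples $W\oplus I_{\cX_1}$ and $W\oplus I_{\cY_1}$. Multiplying $\sbm{A&B\\C&D}$ on both sides by invertible block diagonal operators, we can replace its two Schur complements by any equivalent operators.
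\end{proof}

Let $\BN=\{0,1,2,\ldots\}$. In a $c_0$-sum or $\ell^q$-sum of spaces $\cZ_k$, $k\in\BN$, we write $Q_m$ for the projection onto the summands with $k\le m$. The following facts are standard.

\begin{lemma}\label{L:tails}
Let $\cZ$ be a Banach space and $1\le q<\infty$.
\begin{itemize}
\item[(i)] If all operators from $\cZ$ to $\ell^q$ are compact, then $\|R-Q_mR\|\to0$ for every operator $R:\cZ\to(\bigoplus\cZ_k)_{\ell^q}$.
\item[(ii)] If $c_0$ does not embed in $\cZ$, then $\|R-RQ_m\|\to0$ for every operator $R:(\bigoplus\cZ_k)_{c_0}\to\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof.]
If the conclusion of (i) fails, there are disjointly supported functionals $\varphi_j$ of norm one with $\inf\|\varphi_jR\|>0$. Then $v\mapsto(\varphi_jRv)_j$ is a noncompact operator into $\ell^q$. If that of (ii) fails, there are disjointly supported unit vectors $v_j$ with $\inf\|Rv_j\|>0$. This gives a noncompact operator from $c_0$ to $\cZ$, and then $c_0$ embeds in $\cZ$ by the Bessaga--Pe{\l}czy\'nski theorem.
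\end{proof}

The building blocks in Section \ref{S:real} are the spaces of Argyros and Haydon; see \cite{AH11}, and Section 10.2 of that paper for the last assertion below.

\begin{theorem}\label{T:AH}
There is an infinite sequence of hereditarily indecomposable Banach spaces $\cA_n$, each with a Schauder basis and with dual isomorphic to $\ell^1$, such that every operator on $\cA_n$ is a scalar multiple of the identity plus a compact operator, and every operator from $\cA_n$ to $\cA_m$ is compact when $m\ne n$.
\end{theorem}

Hereditary indecomposability is used only through the fact that $\cA_n$ contains no unconditional basic sequence. We renorm the spaces so that their bases are monotone. For $T$ on $\cA_n$ let $\chi_n(T)$ be the scalar for which $T-\chi_n(T)I$ is compact. The functional $\chi_n$ is multiplicative and has norm one.

For descriptive set theory we refer to \cite{K95}, in particular Sections 25 and 37. A subset of a Polish space is {\em analytic} if it is a projection of a Borel set, {\em coanalytic} if its complement is analytic, $\SI$ if it is a projection of a coanalytic set, and $\PI$ if its complement is $\SI$. A $\PI$ set is {\em $\PI$-complete} if every $\PI$ subset of $2^\BN$ is its preimage under some continuous map. Such a set is not $\SI$.

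The descriptive theory of classes of Banach spaces was developed by Bossard \cite{B02}; we use the coding of \cite{CDDK22}. Let $\BV$ be the countable set of finitely supported sequences with entries in $\mathbb Q+i\mathbb Q$. The seminorms on $\BV$ form a closed subset $\cP$ of $\mathbb R^\BV$. Each of them codes the Banach space obtained by factoring out the null vectors and completing, and every separable Banach space has a code. Theorem \ref{T:main} refers to the corresponding subsets of $\cP\times\cP$ and $\cP$.

Finally, let $N$ be the countable set of pairs $n=(t,s)$ of finite sequences of the same length $|t|=|s|$, where $t$ has entries in $\{0,1\}$ and $s$ has entries in $\BN$. A {\em tree} is a subset of $N$ that is closed under taking initial segments. Writing $w|l$ for the initial segment of $w$ of length $l$, the analytic subsets of $2^\BN$ are exactly the sets
\[
\pr(\cT)=\{w\in2^\BN:\mbox{there is $\al\in\BN^\BN$ with }(w|l,\al|l)\in\cT\mbox{ for all }l\},
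\]
with $\cT$ a tree. For $i,k\in\BN$ and $\al\in\BN^\BN$ put
\[
L_{i,k}=\{(t,s)\in N: i<|s|,\ s(i)<k\}\ands L_\al=\bigcup_i L_{i,\al(i)}.
\]
Thus $(t,s)\notin L_\al$ means that $s(i)\ge\al(i)$ for all $i<|s|$. The sets $L_\al$ increase with $\al$, so any finitely many of them are contained in a single one.

\section{Proof of Theorem \ref{T:suff}}\label{S:suff}

We shall reduce $U$ and $V$ to one and the same operator on $\cZ$, by means of the following observation.

\begin{lemma}\label{L:split}
Assume that the restriction of $T:\cX_1\oplus\cX_2\to\cX'$ to $\cX_1$ is left invertible. Then $T\sim I_{\cX_1}\oplus T_0$ for some operator $T_0$ with domain $\cX_2$.
\end{lemma}

\begin{proof}[\bf Proof.]
The space $T\cX_1$ is closed and complemented in $\cX'$. With respect to a complement, $T$ is block upper triangular with invertible $(1,1)$-entry. A column operation removes the $(1,2)$-entry.
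\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:suff}.]
Since $I_\cZ$ factors through $U$, the operator $U$ is left invertible on a complemented copy of $\cZ$, and the same holds for $V$. As $\cZ\cong\cZ\oplus\cZ$, Lemma \ref{L:split} gives
\begin{equation}\label{room}
U\sim U\oplus I_\cZ\ands V\sim V\oplus I_\cZ.
\end{equation}
By assumption $LU+RS=I_\cX$ for certain operators $L$ on $\cX$, $S:\cX\to\cZ$ and $R:\cZ\to\cX$. Hence $\sbm{U&0\\S&I_\cZ}$, which is equivalent to $U\oplus I_\cZ$, is left invertible on $\cX$. By \eqref{room} and Lemma \ref{L:split},
\[
U\sim I_\cX\oplus U_0\quad\mbox{for some operator } U_0:\cZ\to\cZ'.
\]
Right invertibility modulo the operators factoring through $\cZ$ passes to equivalent operators and to direct summands, hence from $U$ to $U_0$. So there is an operator $L'$ such that $I_{\cZ'}-U_0L'$ factors through $\cZ$. Since $U_0L'$ also factors through $\cZ$, so does $I_{\cZ'}$. Thus $\cZ\cong\cZ'\oplus\cZ''$ for some $\cZ''$, and Pe{\l}czy\'nski's decomposition method yields
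\[
\cZ\cong c_0(\cZ')\oplus c_0(\cZ'')\cong\cZ'\oplus\cZ.
\]
Consequently $U_0\oplus I_\cZ$ is equivalent to an operator $W$ on $\cZ$, and \eqref{room} gives $U\sim W\oplus I_\cX$. In particular, $W$ is equivalent after extension to $U$, and therefore to $V$. By \eqref{room} and Theorem \ref{T:known}, we have $V\sim V\oplus I_\cZ\sim W\oplus I_\cY$. Now apply Lemma \ref{L:core}.
\end{proof}

\section{Proof of Theorem \ref{T:real}}\label{S:real}

Fix a tree $\cT$ with $\pr(\cT)=\Lambda$. Let $M$ be the set of $(t,s)\in N$ for which there is no $(t,s')\in\cT$ with $s'\le s$ coordinatewise. For $w\in2^\BN$ put
\[
M_w=\{(t,s)\in M:\mbox{$t$ is an initial segment of $w$}\}.
\]

\begin{lemma}\label{L:small}
We have $w\in\Lambda$ if and only if $M_w\subset L_\al$ for some $\al\in\BN^\BN$.
\end{lemma}

\begin{proof}[\bf Proof.]
If $(w|l,\al|l)\in\cT$ for all $l$, then no pair $(w|l,s)$ with $s\ge\al|l$ lies in $M$, so $M_w\subset L_\al$. Conversely, let $M_w\subset L_\al$. Since $(w|l,\al|l)\notin L_\al$, for each $l$ there is $s\le\al|l$ with $(w|l,s)\in\cT$. K\"onig's lemma gives $w\in\Lambda$.
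\end{proof}

Index the spaces of Theorem \ref{T:AH} by $n\in N$. For $L\subset N$ define
\[
\cA(L)=\Big(\bigoplus_{n\in L}\cA_n\Big)_{c_0}\ands\cC(L)=c_0(\cA(L)),
\]
and set
\[
\cC=\cC(N)\ands \cB=\Big(\bigoplus_{i\in\BN}\Big(\bigoplus_{k\in\BN}\cC(L_{i,k})\Big)_{\ell^2}\Big)_{c_0}.
\]
Let $\cG$ be the $c_0$-sum of the ranges of all basis projections of all the spaces $\cA_n$, each range being repeated infinitely often. Let $\cS$ be the completion of the space of finitely supported families $v=(v_n)_{n\in M}$, $v_n\in\cA_n$, in the norm
\[
\|v\|=\sup_\Delta\Big(\sum_{t\in\Delta}\ \max_{s}\|v_{(t,s)}\|^2\Big)^{1/2}.
\]
Here $v_n=0$ for $n\notin M$, and $\Delta$ runs through the {\em antichains}, that is, the sets of finite binary sequences none of which is a proper initial segment of another. This is a vector-valued form of the stopping-time spaces, see \cite{KL22}, and of the tree sums of \cite{B02,AD07}. The spaces of Theorem \ref{T:real} are
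\[
\cX=\ell^2(\cS\oplus_2\cB\oplus_2\cG)\ands\cY=\ell^1(\cC).
\]
On $\cX$ and $\cY$, the projections $Q_m$ refer to these outer sums. Note that only $\cS$ depends on $\cT$.

Two families of complemented subspaces are common to $\cX$ and $\cY$. The first consists of the spaces
\[
\cZ_\al=\cC(L_\al)\oplus\cG\cong c_0(\cZ_\al),\qquad\al\in\BN^\BN.
\]
Indeed, writing $L_\al$ as a disjoint union of subsets of the sets $L_{i,\al(i)}$, we find a complemented copy of $\cC(L_\al)$ in $\cB$. Moreover, $\cC$ contains complemented copies of both $\cC(L_\al)$ and $\cG$. Note that $\cZ_\al$ is complemented in $\cZ_\beta$ if $\al\le\beta$.

The second family consists of the spaces $\cA(M_w)$. Since an antichain contains at most one initial segment of $w$, the coordinates in $M_w$ span an isometric, contractively complemented copy of $\cA(M_w)$ in $\cS$. We also regard $\cA(M_w)$ as a subspace of the first summand of $\cC=c_0(\cA(N))$. Let $U_w$ be the backward shift on $\ell^2(\cA(M_w))$ and the identity on the remaining coordinates of $\cX$. Let $V_w$ be the backward shift on $\ell^1(\cA(M_w))$ and the identity on the remaining coordinates of $\cY$. These operators are uniformly bounded, and their value at a finitely supported vector depends on finitely many entries of $w$. Hence they are strongly continuous in $w$.

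We first describe the operators that pass between $\cX$ and $\cY$.

\begin{lemma}\label{L:XY}
\begin{itemize}
\item[(i)] Every operator from $\cC$ to $\ell^2$ is compact. If $R:\cC\to\cX$ or $R:\cX\to\cY$, then $\|R-Q_mR\|\to0$.
\item[(ii)] If $K$ on $\cX$ factors through $\cY$, then $K$ is a norm limit of operators that factor through $\cC$, and $\|K-Q_mK\|\to0$.
\item[(iii)] If $U$ on $\cX$ and $V$ on $\cY$ are equivalent after extension, then the identity of every $\cZ_\al$ factors through $U$ and through $V$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof.]
The dual of $\cC$ is an $\ell^1$-sum of spaces with the Schur property, so it has that property too. Hence all operators from $\cC$ to $\ell^2$ are compact. The space $\cX$ has an unconditional decomposition into spaces with separable duals, and disjointly supported vectors satisfy $\|\sum v_j\|^2\le\sum\|v_j\|^2$. So the decomposition is shrinking and $\cX^*$ is separable. Bounded sequences in $\cX$ therefore have weakly Cauchy subsequences, and all operators from $\cX$ to $\ell^1$ are compact. Lemma \ref{L:tails} gives (i). Since $Q_m\cY\cong\cC$, item (ii) follows.

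For (iii) we use \eqref{MC1}. By (ii), the compression of $V_{11}U=I-V_{12}U_{21}$ to $\ker Q_m\cong\cX$ is invertible for large $m$. So $I_\cX$ factors through $U$. In the same way, (i) and $U_{22}V=I-U_{21}V_{12}$ show that $I_\cY$ factors through $V$. Both $\cX$ and $\cY$ contain complemented copies of $\cZ_\al$.
\end{proof}

The next three lemmas estimate the functionals $\chi_n$ on operators that factor through the constituents of $\cX$.

\begin{lemma}\label{L:HI}
Let $\cZ$ have an unconditional decomposition each member of which is finite dimensional or a space $\cA_m$ with $m\ne n$. Then $\chi_n$ vanishes on the operators that factor through $\cZ$.
\end{lemma}

\begin{proof}[\bf Proof.]
Suppose $\chi_n(R'R)\ne0$, where $R:\cA_n\to\cZ$. Then $R'R$ is Fredholm, so $R$ is bounded below on a subspace of finite codimension. Choose a normalized weakly null sequence $(v_j)$ in that subspace. Each coordinate of $R$ is compact, so $Rv_j\to0$ coordinatewise. By a gliding hump argument, a subsequence of $(Rv_j)$ is equivalent to a disjointly supported sequence, and hence is unconditional. Then $\cA_n$ contains an unconditional basic sequence, which is impossible.
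\end{proof}

\begin{lemma}\label{L:B}
For $R:\cC\to\cB\oplus\cG$ and $\vep>0$ there is $\al\in\BN^\BN$ such that
\[
|\chi_n(\varphi R\psi)|\le\vep\|\varphi\|\,\|\psi\|
\]
for all $n\notin L_\al$ and all operators $\psi:\cA_n\to\cC$ and $\varphi:\cB\oplus\cG\to\cA_n$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $R_i$ be the component of $R$ in $(\bigoplus_k\cC(L_{i,k}))_{\ell^2}$. By Lemmas \ref{L:tails} and \ref{L:XY} we can choose $\al(i)$ with $\|R_i-Q_{\al(i)}R_i\|\le\vep$. Replace each $R_i$ by $Q_{\al(i)}R_i$ and keep the component in $\cG$. Because the sum over $i$ is a $c_0$-sum, the resulting operator $R^0$ satisfies $\|R-R^0\|\le\vep$. Its range is supported on finite dimensional summands and summands $\cA_m$ with $m\in L_\al$. So $\chi_n(\varphi R^0\psi)=0$ for $n\notin L_\al$, by Lemma \ref{L:HI}.
\end{proof}

Write $\iota_{n,j}$ and $\pi_{n,j}$ for the embedding and the projection of the $j$-th copy of $\cA_n$ in $\cC$, and $\iota_n$ and $\pi_n$ for those of $\cA_n$ in $\cS$ or in $\cA(M_w)$. An operator $\psi:\cA_n\to\cC$ will be called {\em standard} if it is a finite sum $\sum_j\xi_j\iota_{n,j}$ with scalars $|\xi_j|\le1$.

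\begin{lemma}\label{L:S}
For $R:\cC\to\cS$ and $\vep>0$ there are $w_1,\ldots,w_r\in2^\BN$ such that
\[
|\chi_n(\varphi R\psi)|\le\vep\|\varphi\|
\]
for all $n\notin M_{w_1}\cup\cdots\cup M_{w_r}$, all standard $\psi:\cA_n\to\cC$ and all $\varphi:\cS\to\cA_n$.
\end{lemma}

\begin{proof}[\bf Proof.]
By Lemma \ref{L:HI}, the number $\chi_n(\varphi R\psi)$ is zero if $n\notin M$, and equals $\chi_n(\varphi\iota_n)\chi_n(\pi_nR\psi)$ if $n\in M$. Let $M'$ be the set of $n\in M$ with $\|\pi_nR\psi\|>\vep$ for some standard $\psi:\cA_n\to\cC$. It suffices to cover $M'$ by finitely many sets $M_w$.

Let $n_j=(t_j,s_j)\in M'$, $1\le j\le m$, where the $t_j$ are distinct and form an antichain. Choose standard $\psi_j$ and unit vectors $v_j\in\cA_{n_j}$ with $\|\pi_{n_j}R\psi_jv_j\|>\vep$. For each choice of signs the vector $v=\sum_j\pm\psi_jv_j$ has norm at most one, so
\[
\sum_{j=1}^m\|\pi_{n_j}Rv\|^2\le\|R\|^2.
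\]
By convexity, the average of the $j$-th term over the signs is at least $\vep^2$. Hence $m\le\|R\|^2/\vep^2$. Now consider the set of all initial segments of the sequences $t$ with $(t,s)\in M'$ for some $s$. Its antichains obey the same bound, so it has only finitely many maximal chains. Extend these to sequences $w_1,\ldots,w_r\in2^\BN$.
\end{proof}

These estimates have two consequences. The first applies when $\Lambda$ is the whole Cantor space.

\begin{proposition}\label{P:approx}
Assume $\Lambda=2^\BN$. Then each operator $T$ on $\cC$ that factors through $\cX$ is a norm limit of operators that factor through spaces $\cZ_\al$.
\end{proposition}

\begin{proof}[\bf Proof.]
By Lemma \ref{L:XY}(i) we may assume that $T$ is a finite sum of operators factoring through $\cS$ or through $\cB\oplus\cG$. Let $\vep>0$. By Lemma \ref{L:small}, every $M_w$ is contained in some $L_\al$. Hence Lemmas \ref{L:B} and \ref{L:S} give a single $\al$ such that $|\chi_n(\pi_{n,j}T\psi)|\le\vep$ for all $n\notin L_\al$, all $j$ and all standard $\psi$.

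Fix $n\notin L_\al$ and $j$, and put $\la_l=\chi_n(\pi_{n,j}T\iota_{n,l})$. The estimate just obtained says that $\sum_l|\la_l|\le\vep$. The operator
\[
K=\pi_{n,j}T-\sum_l\la_l\pi_{n,l}:\cC\to\cA_n
\]
is compact on each summand $\cA_m$ of $\cC$. So it is compact, by Lemma \ref{L:tails}(ii). Choose a basis projection $P_{n,j}$ of $\cA_n$ with $\|(I-P_{n,j})K\|\le\vep$. Then
\[
\|(I-P_{n,j})\pi_{n,j}T\|\le3\vep.
\]
For $n\in L_\al$ put $P_{n,j}=I$. The direct sum $P$ of all $P_{n,j}$ is a contractive projection on $\cC$ which factors through $\cC(L_\al)\oplus\cG=\cZ_\al$. Since $\cC$ is a $c_0$-sum, $\|T-PT\|\le3\vep$.
\end{proof}

The second consequence allows us to use the index argument of \cite{HMRR19} at each point outside $\Lambda$, although the operators $U_w$ are then not Fredholm.

\begin{proposition}\label{P:symbol}
Let $w\notin\Lambda$. There is a unital homomorphism $\Theta$ from the operators on $\cX$ to the operators on $\ell^2$ such that $\Theta(U_w)$ is the backward shift, and $\Theta(K)$ is compact whenever $K$ factors through $\cY$.
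\end{proposition}

\begin{proof}[\bf Proof.]
By Lemma \ref{L:small} the sets $M_w\setminus L_\al$ are nonempty. They are directed downwards, so they all belong to some ultrafilter $\mathcal U$ on $M_w$. Put $\cA=\cA(M_w)$, and for $T$ on $\cA$ define
\[
\chi(T)=\lim_{n\to\mathcal U}\chi_n(\pi_nT\iota_n).
\]
This functional is unital and contractive, and it is multiplicative by Lemma \ref{L:HI}. Let $\cS'$ be the span of the coordinates of $\cS$ outside $M_w$, and let $\cA'=\cS'\oplus\cB\oplus\cG$. Then $\chi$ vanishes on the operators that factor through $\cA'$. For $\cS'$ this is Lemma \ref{L:HI}. For $\cB\oplus\cG$ it follows from Lemma \ref{L:B} and the choice of $\mathcal U$, because $\cA$ is complemented in $\cC$.

We have $\cX=\ell^2(\cA\oplus\cA')$. Let $J_k$ and $\Pi_k$ be the embedding and the projection of the $k$-th copy of $\cA$. For $T$ on $\cX$ define the matrix
\[
\Theta(T)=\big[\chi(\Pi_jTJ_k)\big]_{j,k\in\BN}.
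\]
For finitely supported scalar sequences $\xi$ and $\eta$ we have
\[
\Big|\chi\Big(\big(\textstyle\sum_j\eta_j\Pi_j\big)\,T\,\big(\sum_k\xi_kJ_k\big)\Big)\Big|\le\|\eta\|_2\|T\|\|\xi\|_2,
\]
so $\Theta(T)$ is an operator on $\ell^2$ of norm at most $\|T\|$. By Lemma \ref{L:XY}(i), $Q_mTJ_l\to TJ_l$ in norm. Moreover, $Q_m-\sum_{k\le m}J_k\Pi_k$ is a finite sum of operators factoring through $\cA'$. Therefore
\[
\chi(\Pi_jT'TJ_l)=\lim_m\chi(\Pi_jT'Q_mTJ_l)=\sum_k\chi(\Pi_jT'J_k)\,\chi(\Pi_kTJ_l),
\]
that is, $\Theta$ is multiplicative. Clearly $\Theta(I)=I$, the operator $\Theta(U_w)$ is the backward shift, and $\Theta(Q_m)$ has finite rank. If $K$ factors through $\cY$, then $\Theta(K)=\lim_m\Theta(Q_m)\Theta(K)$ in norm by Lemma \ref{L:XY}(ii), so $\Theta(K)$ is compact.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:real}.]
(i) The operators $U_w$ and $V_w$ are right invertible, with kernels isomorphic to $\cA(M_w)$. Hence $U_w\oplus I_\cY$ and $V_w\oplus I_\cX$ are both equivalent to the coordinate map from $\cX\oplus\cY\oplus\cA(M_w)$ onto $\cX\oplus\cY$.

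(ii) Let $w\in\Lambda$, and choose $\al$ with $M_w\subset L_\al$. Then a projection onto $\ker U_w$ factors through $\cZ_\al$, so $U_w$ is invertible modulo the operators that factor through $\cZ_\al$. By Lemma \ref{L:XY}(iii) and Theorem \ref{T:suff}, $U_w$ and $V_w$ are Schur coupled.

Let $w\notin\Lambda$, and suppose $U_w=A-BD^{-1}C$ as in (SC). By Proposition \ref{P:symbol}, the backward shift on $\ell^2$ is a compact perturbation of the invertible operator $\Theta(A)$. This is impossible, since its index is one.

(iii) Assume $\Lambda=2^\BN$, and let $U$ on $\cX$ and $V$ on $\cY$ be any operators that are equivalent after extension. In the notation of \eqref{MC1}, put $K=V_{12}U_{21}$. By Lemma \ref{L:XY}(ii), $K$ is a norm limit of products $RS$ with $S:\cX\to\cC$ and $R:\cC\to\cX$. So $K^2$ is a norm limit of operators $R(SR)S$, and Proposition \ref{P:approx} applies to $SR$. Thus $\|K^2-T\|<1$ for some $T$ that factors through a space $\cZ_\al$. Now
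\[
(I+K)V_{11}U=I-K^2=\big(I-(K^2-T)\big)-T
\]
shows that $U$ is left invertible modulo the operators factoring through $\cZ_\al$. The same argument with $U_{12}V_{21}$ gives right invertibility, after increasing $\al$ if necessary. By Lemma \ref{L:XY}(iii) and Theorem \ref{T:suff}, $U$ and $V$ are Schur coupled.
\end{proof}

\section{Proof of Theorem \ref{T:lp}}\label{S:lp}

Fix an analytic equivalence relation $\approx$ on $2^\BN$. We first put it in a combinatorial form. The following lemma is a variant of the normal forms of Louveau and Rosendal \cite{LR05} and of Rosendal's reduction of analytic equivalence relations to an analytic ideal \cite{R05}.

\begin{lemma}\label{L:fn}
There are continuous functions $f_n:2^\BN\to\BN$, $n\in N$, such that
\begin{itemize}
\item[(i)] if $a\approx b$, then for some $\al$ one has $|f_n(a)-f_n(b)|\le1$ for all $n\notin L_\al$;
\item[(ii)] if $\sup_{n\notin L_\al}|f_n(a)-f_n(b)|<\infty$ for some $\al$, then $a\approx b$.
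\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof.]
The relation $\approx$ is the projection of a closed set $\Phi\subset2^\BN\times2^\BN\times\BN^\BN$. For $s\in\BN^l$ define a graph on $\{0,1\}^l$ by joining $a|l$ and $b|l$ whenever $(a,b,\beta)\in\Phi$ for some $\beta$ with $\beta|l\le s$. Let $d_s$ be its path distance, which may be infinite, and put $f_{(t,s)}(a)=\min\{l,d_s(t,a|l)\}$. Then (i) holds for any $\al$ with $(a,b,\al)\in\Phi$.

Suppose the supremum in (ii) equals $r$. Taking $n=(a|l,\al|l)$ with $l>r$, we obtain a path $a|l=u_0^l,\ldots,u_r^l=b|l$, with repetitions allowed, in the graph of $\al|l$. Along a subsequence each $u_j^l$ converges coordinatewise to some $c_j\in2^\BN$, where $c_0=a$ and $c_r=b$. If $c_j\ne c_{j+1}$, then for large $l$ the edge between $u_j^l$ and $u_{j+1}^l$ comes from a triple in $\Phi$ whose last component $\beta^l$ satisfies $\beta^l|l\le\al|l$. These triples have a convergent subsequence. As $\Phi$ is closed, $c_j\approx c_{j+1}$. Hence $a\approx b$.
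\end{proof}

Let $\Omega$ be the disjoint union of $N$ and the set of quadruples $(n,i,k,r)$ with $n\in L_{i,k}$ and $r\in\BN$. Define the {\em level} $\la$ and, for $a\in2^\BN$, the {\em height} $h_a$ by
\[
\la(n)=\la(n,i,k,r)=n,\qquad h_a(n)=f_n(a),\qquad h_a(n,i,k,r)=r.
\]
A nonempty finite set $\Gamma\subset\Omega$ is {\em admissible} if it is a singleton $\{n\}$ with $n\in N$, or if it consists of quadruples with the same $i$ and pairwise different $k$.

\begin{lemma}\label{L:Omega}
\begin{itemize}
\item[(i)] If $a\approx b$, there are a set $\Omega_0\supset N$ meeting each admissible set in at most one point, and a level preserving permutation $\pi$ of $\Omega$ fixing all points outside $\Omega_0$, such that $|h_b(\pi\om)-h_a(\om)|\le1$ for all $\om\in\Omega$.
\item[(ii)] Let $\mu:\Omega\to\BC$ be absolutely summable, with sum one, on each level. Assume there are $c>0$ and $0<\gamma<1$ such that for all admissible $\Gamma$
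\begin{equation}\label{crit}
\sum_{\om\in\Gamma}2^{|h_b(\om)-f_{\la(\om)}(a)|}\,|\mu(\om)|\le c\,(\#\la(\Gamma))^\gamma.
\end{equation}
Then $a\approx b$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) Take $\al$ from Lemma \ref{L:fn}(i), and let $\Omega_0$ consist of $N$ and the quadruples with $k=\al(i)$. For each $n\in L_\al$ choose $i$ with $n\in L_{i,\al(i)}$. Enumerate the set $\{n\}\cup\{(n,i,\al(i),r):r\in\BN\}$ by $\BN$ twice, in nondecreasing order of $h_a$ and of $h_b$. In either enumeration the element with number $j$ has height $j$ or $j-1$. Let $\pi$ carry the first enumeration to the second, and let it fix all other points.

(ii) For $n=(t,s)$ and $i<|s|$ put $\rho_{n,i}=\sum_{k,r}|\mu(n,i,k,r)|$. By \eqref{crit},
\[
\sum_k|\mu(n,i,k,r)|\le c\,2^{-|r-f_n(a)|}\qquad(r\in\BN).
\]
Hence for each $\de>0$ there is $\de'>0$, depending only on $\de$ and $c$, such that $\rho_{n,i}>\de$ implies $\sum_k|\mu(n,i,k,r)|>\de'$ for some $r$. In that case there is an admissible set of quadruples $(n,i,k,r)$ on which $|\mu|$ has sum greater than $\de'$, and all its values of $k$ exceed $s(i)$.

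Fix $i$ and $\de$. If $\rho_{n,i}>\de$ occurred with $s(i)$ arbitrarily large, we could choose any number $q$ of such sets with disjoint values of $k$. Their union is admissible, so $q\de'\le cq^\gamma$, which fails for large $q$. Thus there is $\al(i)$ such that $\rho_{n,i}\le2^{-i-2}$ whenever $s(i)\ge\al(i)$. For $n\notin L_\al$ we obtain $|\mu(n)|\ge1-\sum_i\rho_{n,i}\ge\frac12$. Then \eqref{crit} with $\Gamma=\{n\}$ gives $2^{|f_n(b)-f_n(a)|}\le2c$, and Lemma \ref{L:fn}(ii) applies.
\end{proof}

Now fix $2<p\le\infty$, with conjugate exponent $p'$. We shall obtain the function $\mu$ as a limit of normalized traces on spaces whose dimensions double at each step. This device comes from the counterexamples of Enflo \cite{E73} and Davie \cite{D73} to the approximation problem. Let $G_m=\BC^{2^m}$, and let $\tau$ denote the trace of a square matrix divided by its size. Note that $|\tau(T)|$ is at most the operator norm of $T$ with respect to any norm.

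\begin{lemma}\label{L:trace}
There are $\theta<1$ and unitary matrices $Z_m:G_m\oplus G_{m+1}\to\BC^{3\cdot2^m}$ such that every $T=\sbm{T_{11}&T_{12}\\T_{21}&T_{22}}$ on $G_m\oplus G_{m+1}$ satisfies
\[
|\tau(T_{11})-\tau(T_{22})|\le3\theta^m\|Z_mTZ_m^*\|_{\ell^p\to\ell^p}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Let $O$ be the $m$-th tensor power of the $2\times2$ rotation through $2\pi/3$. Then $O^3=I$, and the columns of $O$ and $O^2$ have $\ell^p$-norm $\theta^m$, where $\theta=\|(1/2,\sqrt3/2)\|_p<1$. Complete the isometry $Jg=3^{-1/2}(g,Og,O^2g)$, $g\in G_m$, to a unitary $Z_m$. The $3\times3$ block matrix $R=3JJ^*-I$ has zero diagonal blocks, and its other blocks are $O$ or $O^2$. So each of its $3\cdot2^m$ columns has $\ell^p$-norm at most $2\theta^m$. The lemma now follows from
\[
\tr(Z_mTZ_m^*R)=2\,\tr\,T_{11}-\tr\,T_{22}=2^{m+1}\big(\tau(T_{11})-\tau(T_{22})\big).\qedhere
\]
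\end{proof}

Choose admissible sets $\Gamma_j$ with $\#\Gamma_j\le j+1$ and signs $\sigma_j=\pm1$, $j\in\BN$, such that each pair of an admissible set and a sign occurs infinitely often. Let $H_j$ on $\ell^p(\Omega)$ be the identity on the coordinates outside $\Gamma_j$, and on $\BC^{\Gamma_j}$ the discrete Fourier matrix scaled so that its entries have modulus $(\#\Gamma_j)^{-1/p}$. By Parseval's identity and H\"older's inequality,
\begin{equation}\label{H}
\max\big\{\|y\|_p,\ \|y|_{\Gamma_j}\|_2\big\}\le\|H_jy\|_p\le(j+1)\|y\|_p.
\end{equation}
Moreover, $\|H_jy\|_p=\|y\|_p$ if $y$ has at most one nonzero coordinate in $\Gamma_j$, and $H_j$ acts as the identity on the coordinates in $N$.

Let $\cD$ and $\cR$ be the spaces of sequences $v=(v_m)$, $v_m\in G_m\otimes\ell^p(\Omega)$, for which the respective norms
\begin{align*}
\|v\|_\cD&=\big\|\big((Z_{2j}\otimes H_j)(v_{2j},v_{2j+1})\big)_{j\in\BN}\big\|_p,\\
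\|v\|_\cR&=\big\|\big(v_0,\big((Z_{2j+1}\otimes I)(v_{2j+1},v_{2j+2})\big)_{j\in\BN}\big)\big\|_p
\end{align*}
are finite. The coordinates on the right identify both spaces with $\ell^p=(\ell^{p'})^*$. We refer to the pairs of components that occur here as {\em blocks}. Enumerate $N$, so that levels can be regarded as natural numbers, and put
\[
\nu(m,\om)=\tfrac12m(m+1)+\min\{\la(\om),m\}.
\]
For $\nu\in\BN$ let $P_\nu$ be the projection that retains the components $G_m\otimes e_\om$ with $\nu(m,\om)=\nu$. These all have the same $m$, and $m\le\nu$. If $m>n$, then $P_{\nu(m,n)}$ retains exactly the components $G_m\otimes e_\om$ with $\la(\om)=n$. Set $\vep_\nu=2^{-\nu^3}$, and let $U_a:\cD\to\cR$ act on $G_m\otimes e_\om$ as multiplication by
\begin{equation}\label{Ua}
\vep_{\nu(m,\om)}\,2^{-\sigma_j\min\{h_a(\om),j\}},\qquad j=\lfloor m/2\rfloor.
\end{equation}
The matrices $Z_m$ and $Z_m^*$ have norm at most $(3\cdot2^m)^{1/2}$ on $\ell^p$. Together with \eqref{H} this gives a constant $K$, independent of $a$, such that $\|P_\nu\|\le K^{\nu+1}$ on both spaces, and the restriction $U_{a,\nu}:P_\nu\cD\to P_\nu\cR$ of $U_a$ satisfies
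\begin{equation}\label{K}
\|U_{a,\nu}\|\le K^{\nu+1}\vep_\nu\ands\|U_{a,\nu}^{-1}\|\le K^{\nu+1}/\vep_\nu.
\end{equation}
Thus the $U_a$ are uniformly bounded operators on $\ell^p$. Each row and column of the matrix of $U_a$ is supported in a finite set independent of $a$, and the entries depend continuously on $a$.

\begin{proposition}\label{P:yes}
If $a\approx b$, then $U_bE=FU_a$ for invertible operators $E$ on $\cD$ and $F$ on $\cR$ such that the matrices of $E^{\pm1}$ and $F^{\pm1}$ have finitely supported rows and columns.
\end{proposition}

\begin{proof}[\bf Proof.]
Take $\pi$ and $\Omega_0$ from Lemma \ref{L:Omega}(i). The formula $F(g\otimes e_\om)=g\otimes e_{\pi\om}$ defines an isometry of $\cR$ onto itself. On the block $(v_{2j},v_{2j+1})$ let $E$ act as $I\otimes W_j$, where
\[
W_je_\om=2^{\sigma_j(\min\{h_b(\pi\om),j\}-\min\{h_a(\om),j\})}e_{\pi\om}.
\]
Then $U_bE=FU_a$. We have $\|W_j^{\pm1}\|\le2$, and $W_j^{\pm1}y-y$ is supported in $\Omega_0$, so it has at most one nonzero coordinate in $\Gamma_j$. Therefore
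\[
\|H_jW_j^{\pm1}y\|_p\le\|H_jy\|_p+3\|y\|_p\le4\|H_jy\|_p,
\]
and $\|E^{\pm1}\|\le4$. The assertion about the matrices is clear.
\end{proof}

\begin{proposition}\label{P:no}
If $U_a$ and $U_b$ are matricially coupled by weak$^*$ continuous operators, then $a\approx b$.
\end{proposition}

\begin{proof}[\bf Proof.]
By \eqref{MC1} and \eqref{MC2} there are weak$^*$ continuous operators $E,E'$ on $\cD$, $F,F'$ on $\cR$ and $L:\cR\to\cD$ with
\begin{equation}\label{inter}
U_bE=FU_a,\qquad U_aE'=F'U_b,\qquad E'E=I-LU_a.
\end{equation}
We construct a function $\mu$ as in Lemma \ref{L:Omega}(ii). Below, $c$ denotes constants that depend only on $K$ and on the norms of these operators.

\smallskip\noindent{\em Step 1: different values of $\nu$ hardly interact.}
Regarding $P_\kappa EP_\nu$ and $P_\kappa FP_\nu$ as maps between the ranges of $P_\nu$ and $P_\kappa$, we have
\begin{equation}\label{cells}
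U_{b,\kappa}\,(P_\kappa EP_\nu)=(P_\kappa FP_\nu)\,U_{a,\nu},
\end{equation}
and similarly for $E'$ and $F'$. If $\kappa<\nu$, then $\vep_\nu/\vep_\kappa\le2^{-\nu^2}$. By \eqref{K}, each of $P_\kappa EP_\nu$, $P_\kappa E'P_\nu$, $P_\nu FP_\kappa$ and $P_\nu F'P_\kappa$ then has norm at most $c^{\nu+1}2^{-\nu^2}$. Consequently, for all $\kappa\neq\nu$,
\begin{equation}\label{cross}
\|P_\nu E'P_\kappa\|\,\|P_\kappa EP_\nu\|+\|P_\nu F'P_\kappa\|\,\|P_\kappa FP_\nu\|\le c\,2^{-\max\{\kappa,\nu\}^2/2}.
\end{equation}

\smallskip\noindent{\em Step 2: the traces.}
For $\om\in\Omega$, $n=\la(\om)$ and $m>n$, let $E_m(\om)$ and $F_m(\om)$ be the entries of $E$ and $F$ from $G_m\otimes e_n$ to $G_m\otimes e_\om$. Let $E'_m(\om)$ and $F'_m(\om)$ be the entries of $E'$ and $F'$ in the opposite direction. By \eqref{cells}, $F_m(\om)$ and $F'_m(\om)$ are obtained from $E_m(\om)$ and $E'_m(\om)$ by multiplication with mutually inverse scalars. So we may define
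\[
\mu_m(\om)=\tau\big(E'_m(\om)E_m(\om)\big)=\tau\big(F'_m(\om)F_m(\om)\big).
\]
Fix $n$, and let $\nu=\nu(m,n)$. The columns of $E$ lie in $\ell^p$, and by weak$^*$ continuity $E'$ is given by a matrix with rows in $\ell^{p'}$. Hence $\sum_{\la(\om)=n}E'_m(\om)E_m(\om)$ converges absolutely to the diagonal entry of $P_\nu E'P_\nu EP_\nu$ at $G_m\otimes e_n$. By \eqref{inter} and weak$^*$ continuity,
\[
P_\nu E'P_\nu EP_\nu-P_\nu=-P_\nu LU_aP_\nu-\sum_{\kappa\ne\nu}P_\nu E'P_\kappa EP_\nu,
\]
and the right side tends to zero in norm as $m\to\infty$, by \eqref{K} and \eqref{cross}. The projection that retains the components with $\om=n$ is contractive on $\cD$ and on $\cR$. It follows that
\begin{equation}\label{sumone}
\lim_{m\to\infty}\sum_{\la(\om)=n}\mu_m(\om)=1.
\end{equation}

\smallskip\noindent{\em Step 3: convergence in $\ell^1$.}
Let $m>n$, and let $d$ be a finitely supported function on level $n$ with $|d|\le1$. Let $D$ multiply $G_m\otimes e_\om$ and $G_{m+1}\otimes e_\om$ by $d(\om)$ if $\la(\om)=n$, and annihilate all other components.

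Suppose $m$ is even, so that $m$ and $m+1$ form a block of $\cD$. By \eqref{H}, $D$ has norm at most $m+1$ on $\cD$. Let $T$ be the compression of $E'DE$ to $(G_m\oplus G_{m+1})\otimes e_n$. This subspace is contractively complemented and carries the norm $\|Z_m\,\cdot\,\|_p$, so $\|Z_mTZ_m^*\|\le c(m+1)$. With $\nu=\nu(m,n)$ and $\kappa=\nu(m+1,n)$ we have $D=P_\nu DP_\nu+P_\kappa DP_\kappa$. The first term contributes $\sum d(\om)\mu_m(\om)$ to $\tau(T_{11})$, and the second contributes $\sum d(\om)\mu_{m+1}(\om)$ to $\tau(T_{22})$. By \eqref{cross}, the two remaining contributions have modulus at most $c(m+1)2^{-m^2/2}$. Applying Lemma \ref{L:trace} and taking the supremum over $d$, we get
\[
\sum_{\la(\om)=n}|\mu_m(\om)-\mu_{m+1}(\om)|\le c\,(m+1)\big(\theta^m+2^{-m^2/2}\big).
\]
If $m$ is odd, then $m$ and $m+1$ form a block of $\cR$, and the same estimate follows by using $F'DF$. These bounds are summable in $m$. Hence $\mu_m$ converges in $\ell^1$ on each level to a function $\mu$, which has sum one on each level by \eqref{sumone}.

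\smallskip\noindent{\em Step 4: the estimate \eqref{crit}.}
Fix an admissible set $\Gamma$ and a sign $\sigma$, and put $q=\#\la(\Gamma)$. Let $m=2j$, where $(\Gamma_j,\sigma_j)=(\Gamma,\sigma)$ and $j$ exceeds $\la(\om)$, $h_b(\om)$ and $f_{\la(\om)}(a)$ for all $\om\in\Gamma$. From \eqref{Ua} and $U_aE'=F'U_b$ we obtain
\begin{equation}\label{mixed}
\tau\big(F'_m(\om)E_m(\om)\big)=2^{\sigma(h_b(\om)-f_{\la(\om)}(a))}\mu_m(\om)\qquad(\om\in\Gamma).
\end{equation}
We estimate both factors in the Hilbert--Schmidt norm, which is not affected by the unitary changes of coordinates within blocks. Put $u=3\cdot2^m$.

In the coordinates of $\cR$, each row of $F'$ has $\ell^{p'}$-norm, and hence $\ell^2$-norm, at most $\|F'\|$. The subspaces $(G_{m-1}\oplus G_m)\otimes e_n$ with $n\in\la(\Gamma)$ account for at most $uq$ rows. Thus
\[
\sum_{\om\in\Gamma}\|F'_m(\om)\|_\HS^2\le uq\,\|F'\|^2.
\]
Next let $\xi$ be a vector in the sum of the subspaces $(G_m\oplus G_{m+1})\otimes e_n$, $n\in\la(\Gamma)$, whose $uq$ coordinates in $\cD$ are all $\pm1$. Then $\|\xi\|_\cD=(uq)^{1/p}$. Apply $Z_m\otimes I$ to the block $((E\xi)_m,(E\xi)_{m+1})$, and write the result as $(\eta_1,\ldots,\eta_u)$ with $\eta_l\in\ell^p(\Omega)$. By \eqref{H} and H\"older's inequality,
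\[
\sum_{l=1}^u\|\eta_l|_\Gamma\|_2^2\le\sum_{l=1}^u\|H_j\eta_l\|_p^2\le u^{1-2/p}\|E\xi\|_\cD^2\le u\,q^{2/p}\|E\|^2.
\]
The average of the left side over all signs is the squared Hilbert--Schmidt norm of the map $\xi\mapsto(\eta_l|_\Gamma)_l$. Up to unitary changes of coordinates, the matrices $E_m(\om)$, $\om\in\Gamma$, are disjoint submatrices of this map. Hence
\[
\sum_{\om\in\Gamma}\|E_m(\om)\|_\HS^2\le u\,q^{2/p}\|E\|^2.
\]
By \eqref{mixed} and the Cauchy--Schwarz inequality,
\[
\sum_{\om\in\Gamma}2^{\sigma(h_b(\om)-f_{\la(\om)}(a))}|\mu_m(\om)|\le3\,\|E\|\,\|F'\|\,q^{1/2+1/p}.
\]
This holds for infinitely many $m$, and therefore also for $\mu$. Adding the inequalities for the two signs gives \eqref{crit} with $\gamma=\frac12+\frac1p<1$. By Lemma \ref{L:Omega}(ii), $a\approx b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:lp}.]
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold by Lemma \ref{L:core} and Theorem \ref{T:known}. On $\ell^p$ with $2<p<\infty$ use the operators $U_a$ constructed above. On $c_0$ use the restrictions of the operators constructed for $p=\infty$. On $\ell^{p'}$ with $1\le p'<2$ use the transposed matrices. In each case the family is strongly continuous, and (i) $\Rightarrow$ (ii) follows from Proposition \ref{P:yes}. If (iv) holds, then the two operators are matricially coupled. Taking second adjoints in the case of $c_0$, and adjoints in the case of $\ell^{p'}$, we obtain a weak$^*$ continuous matricial coupling on $\ell^p$. So (i) holds by Proposition \ref{P:no}. For general $\cX$, take the direct sum with the identity on a complement of the given subspace. This preserves (ii) and does not affect (iv).
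\end{proof}

\section{Proof of Theorem \ref{T:main} and an example}\label{S:main}

It remains to check that the coincidence pairs form a $\PI$ set, and that the construction of Section \ref{S:real} depends continuously on the tree.

\begin{proof}[\bf Proof of Theorem \ref{T:main}.]
An operator $T$ between two coded spaces can be coded by a point of the Polish space $\BV^{\BV\times\BN}$, which assigns to $(v,k)$ a vector within distance $2^{-k}$ of $Tv$. The statements that such a point codes an operator, and that finitely many coded operators satisfy a given polynomial identity, involve only the values of the seminorms and quantifiers over countable sets. So they are Borel conditions on all the codes jointly. By Theorem \ref{T:known}, $(\cX,\cY)$ is a coincidence pair if and only if for all codes of eight operators satisfying the identities in (MC) there exist codes of operators $A$, $B$, $C$, $D$, $A^{-1}$, $D^{-1}$ satisfying the identities in (SC). This is a $\PI$ condition, and it remains so when $\cY$ is fixed.

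Now let $P\subset2^\BN$ be a $\PI$ set. There is an analytic set $\Lambda\subset2^\BN\times2^\BN$ such that $z\in P$ if and only if the section $\Lambda_z=\{w:(z,w)\in\Lambda\}$ equals $2^\BN$. Write $\Lambda$ as the projection of the set of branches of a tree $\widetilde\cT$ on $\{0,1\}\times\{0,1\}\times\BN$. Then $\Lambda_z=\pr(\cT_z)$, where
\[
\cT_z=\{(t,s)\in N:(z|l,t,s)\in\widetilde\cT\mbox{ for } l=|t|\}.
\]
Let $\cX_z$ and $\cY$ be the spaces constructed from $\cT_z$ in Section \ref{S:real}; the second does not depend on $z$. By Theorem \ref{T:real}, $(\cX_z,\cY)$ is a coincidence pair if and only if $z\in P$.

To code $\cX_z$, fix an enumeration of the basis vectors of all its coordinate spaces, in which each copy of $\cS$ is given a coordinate space $\cA_n$ for every $n\in N$. The norm of $\cX_z$, with the coordinates of $\cS$ outside $M$ ignored, is then a seminorm on $\BV$ which codes $\cX_z$. Whether $(t,s)$ belongs to $M$ depends only on the first $|t|$ entries of $z$. Hence the value of this seminorm at a fixed vector is a locally constant function of $z$. We have obtained a continuous map from $2^\BN$ to $\cP$ which reduces $P$ to the class in question, and both assertions follow.
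\end{proof}

We end with a pair of spaces on which the failure of coincidence cannot be detected by Fredholm operators, in contrast to the examples in \cite{HMRR19,HMR20,HL24}.

\begin{example}
Let $\Lambda\subset2^\BN$ be analytic but not Borel, and let $\cX$, $\cY$, $U_w$ and $V_w$ be as in Section \ref{S:real}. Finite rank operators factor through every $\cZ_\al$. So by Lemma \ref{L:XY}(iii) and Theorem \ref{T:suff}, any two Fredholm operators on $\cX$ and $\cY$ that are equivalent after extension are Schur coupled. Nevertheless $(\cX,\cY)$ is not a coincidence pair, because $\Lambda\ne2^\BN$.

Moreover, no condition on $(U,V)$ that is Borel for the strong operator topology singles out the Schur coupled pairs among the pairs that are equivalent after extension, even if $U$ and $V$ are assumed to be right invertible. Indeed, the preimage of such a condition under $w\mapsto(U_w,V_w)$ would be a Borel set equal to $\Lambda$.
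\end{example}

\begin{thebibliography}{99}

\bibitem{AD07} S.A. Argyros and P. Dodos, Genericity and amalgamation of classes of Banach spaces, {\em Adv. Math.} 209 (2007), 666--748.

\bibitem{AH11} S.A. Argyros and R.G. Haydon, A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem, {\em Acta Math.} 206 (2011), 1--54.

\bibitem{BGK84} H. Bart, I. Gohberg and M.A. Kaashoek, The coupling method for solving integral equations, {\em Oper. Theory Adv. Appl.} 12 (1984), 39--73.

\bibitem{BGKR05} H. Bart, I. Gohberg, M.A. Kaashoek and A.C.M. Ran, Schur complements and state space realizations, {\em Linear Algebra Appl.} 399 (2005), 203--224.

\bibitem{BT92a} H. Bart and V.E. Tsekanovskii, Matricial coupling and equivalence after extension, {\em Oper. Theory Adv. Appl.} 59 (1992), 143--160.

\bibitem{BT92b} H. Bart and V.E. Tsekanovskii, Schur complements and strong versions of matricial coupling and equivalence after extension, Report 9262/A, Econometric Institute, Erasmus University Rotterdam, 1992.

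\bibitem{BT94} H. Bart and V.E. Tsekanovskii, Complementary Schur complements, {\em Linear Algebra Appl.} 197/198 (1994), 651--658.

\bibitem{B02} B. Bossard, A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces, {\em Fund. Math.} 172 (2002), 117--152.

\bibitem{CDDK22} M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka, Polish spaces of Banach spaces, {\em Forum Math. Sigma} 10 (2022), e26.

\bibitem{D73} A.M. Davie, The approximation problem for Banach spaces, {\em Bull. London Math. Soc.} 5 (1973), 261--266.

\bibitem{E73} P. Enflo, A counterexample to the approximation problem in Banach spaces, {\em Acta Math.} 130 (1973), 309--317.

\bibitem{FLR09} V. Ferenczi, A. Louveau and C. Rosendal, The complexity of classifying separable Banach spaces up to isomorphism, {\em J. London Math. Soc.} 79 (2009), 323--345.

\bibitem{HL24} S. ter Horst and N.J. Laustsen, Equivalence after extension and Schur coupling for Fredholm operators on Banach spaces, {\em J. Funct. Anal.} 287 (2024); arXiv:2210.16926.

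\bibitem{HMR15} S. ter Horst, M. Messerschmidt and A.C.M. Ran, Equivalence after extension for compact operators on Banach spaces, {\em J. Math. Anal. Appl.} 431 (2015), 136--149.

\bibitem{HMR20} S. ter Horst, M. Messerschmidt and A.C.M. Ran, Equivalence after extension and Schur coupling for relatively regular operators, {\em Integral Equations Operator Theory} 92 (2020); arXiv:2005.14563.

\bibitem{HMRR19} S. ter Horst, M. Messerschmidt, A.C.M. Ran and M. Roelands, Equivalence after extension and Schur coupling do not coincide on essentially incomparable Banach spaces, {\em Bull. London Math. Soc.} 51 (2019), 1005--1014.

\bibitem{HMRRW18} S. ter Horst, M. Messerschmidt, A.C.M. Ran, M. Roelands and M. Wortel, Equivalence after extension and Schur coupling coincide for inessential operators, {\em Indag. Math.} 29 (2018), 1350--1361.

\bibitem{HR13} S. ter Horst and A.C.M. Ran, Equivalence after extension and matricial coupling coincide with Schur coupling, on separable Hilbert spaces, {\em Linear Algebra Appl.} 439 (2013), 793--805.

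\bibitem{KL22} T. Kania and R. Lechner, Factorisation in stopping-time Banach spaces: identifying unique maximal ideals, {\em Adv. Math.} 409 (2022); arXiv:2112.12534.

\bibitem{K95} A.S. Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{LR05} A. Louveau and C. Rosendal, Complete analytic equivalence relations, {\em Trans. Amer. Math. Soc.} 357 (2005), 4839--4866.

\bibitem{R05} C. Rosendal, Cofinal families of Borel equivalence relations and quasiorders, {\em J. Symbolic Logic} 70 (2005), 1325--1340.

\bibitem{T14} D. Timotin, Schur coupling and related equivalence relations for operators on a Hilbert space, {\em Linear Algebra Appl.} 452 (2014), 106--119.

\end{thebibliography}

\end{document}
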